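\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cor}

\title{Hilbert's Theorem on Ternary Quartics over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

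\begin{abstract}
By a theorem of Hilbert, three squares of real quadratic forms suffice to
express any non-negative ternary quartic. We determine the number of squares
when the coefficients are required to be rational. If the quartic defines a
smooth curve, then six squares suffice. Seven suffice for every quartic that
is a sum of rational squares at all. Both bounds are sharp, and both upper
bounds hold over every real number field. The seventh square is forced by a
reciprocity obstruction.
\end{abstract}

%-------------------------------------------------------------------%
\section{Introduction}

Let $k$ be a \emph{real number field}, that is, a number field with at least
one real place. A form over $k$ is \emph{totally non-negative} if it is
non-negative under every embedding of $k$ into $\R$. Its \emph{length} is the
least number of squares of forms over $k$ that add up to it.

Hilbert~\cite{Hi} found three cases in which every non-negative real form is
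a sum of squares: quadratic forms in $n$ variables, binary forms, and ternary
quartics. They need $n$, $2$, and $3$ squares. Over $\Q$, the first two
numbers become $n+3$, by Mordell~\cite{Mo}, and $5$, by Pourchet~\cite{Po}.
We settle the third case.

Powers, Reznick, Scheiderer, and Sottile~\cite{PRSS} showed that a
non-negative quartic $f$ with smooth curve $Q=\{f=0\}$ has eight inequivalent
real representations by three squares. These come from $2$-torsion points on
the Jacobian of $Q$, and so they are rarely rational when $f$ is.
Scheiderer~\cite[Thm.~4.1]{Sc} proved that a non-negative rational ternary
quartic is nevertheless a sum of rational squares, unless it defines four
lines in general position on which the Galois group acts as $A_4$ or $S_4$.
Mordell's theorem, applied to a Gram matrix, then bounds the length by $9$.
We know of no better bound in the literature.

\begin{theorem}\label{T:six}
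Let $f$ be a totally non-negative ternary quartic over a real number field
$k$, and suppose that the curve $f=0$ is smooth. Then $f$ is a sum of six
squares of quadratic forms over $k$.
\end{theorem}

Thus for smooth quartics the passage from $\R$ to $\Q$ costs at most three
squares, as in the other two cases. For singular quartics it can cost four.

\begin{theorem}\label{T:seven}
Let $k$ be a real number field.
\begin{enumerate}
\item[\rm(a)] Every ternary quartic which is a sum of squares over $k$ is a
sum of seven squares of quadratic forms over $k$.
\item[\rm(b)] Suppose that $[k:\Q]$ is odd. Then
\[
  f_0\ =\ (z^2+128x^2+256y^2)(z^2+127x^2+255y^2)
\]
has length $7$ over $k$, although it is a sum of six squares over every
completion of $k$. The quartic $f_0-x^2y^2$ is smooth and has length $6$.
\end{enumerate}
In particular, the Pythagoras number of ternary quartics over $\Q$ is $7$.
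\end{theorem}

We use the Gram matrix method of Choi, Lam, and Reznick~\cite{CLR}; for the
real Gram matrices of ternary quartics, see also~\cite{PSV}. To prove
Theorem~\ref{T:six} we must find a totally positive definite Gram matrix with
square determinant and trivial Hasse invariant. We begin with one of rank
five, since these form a rational family. Exchanging a linear factor of a
conic with its conjugate raises the rank to six and makes the determinant a
square. We then correct the Hasse invariant, keeping the determinant a
square, by Fermat's method of making a quartic polynomial a square. This last
step requires a rational point on an intersection of two quadrics in $\P^7$,
which a theorem of Molyakov~\cite{Mol} provides. We do not decide whether
five squares suffice for a sufficiently general quartic.

We write $I_n$ for the sum of $n$ squares, $H$ for the hyperbolic plane, and
$(a,b)\in\Br(k)$ for the quaternion symbol. The form $q=\qf{a_1,\dots,a_n}$
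has determinant class $d(q)=\prod a_i\in k^*/k^{*2}$ and Hasse invariant
$\hs(q)=\sum_{i<j}(a_i,a_j)$. We use the classification of quadratic forms
over local and global fields, and the Hasse principle for representations of
one form by another, as in~\cite{OM}. Over every non-archimedean completion
of $k$ we have $I_4\cong-I_4$, and hence
\begin{equation}\label{E:I6}
  I_6\ \cong\ H\perp H\perp\qf{-1,-1}.
\end{equation}

%-------------------------------------------------------------------%
\section{Gram forms of ternary quartics}\label{S:Gram}

In this section $k$ is any field of characteristic zero. Let $R_d$ be the
space of ternary forms of degree $d$, and let $E=R_2^*$. We write elements of
$R_2$ and of $E$ as symmetric $3\times3$ matrices, paired by the trace. Thus
$v\in E$ is a bilinear form $v(\ell,m)=\langle v,\ell m\rangle$ on $R_1$, and
also a map $R_1\to k^3$. For $P,P'\in k^3$, let $PP'\in E$ be their
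symmetrized product, so that $P^2$ is evaluation at $P$.

A \emph{Gram form} of $f\in R_4$ is a quadratic form $G$ on $E$ with
$G(P^2)=f(P)$ for all $P$. The isometry class of $G$, and the invariants
$d(G)$ and $\hs(G)$, always refer to the induced form on $E/\rad G$, while
$\det G$ is the determinant in a fixed basis of $E$. Let $W_G\subset R_2$ be
the annihilator of $\rad G$, and let $G^\vee$ be the dual form on $W_G$. The
quartic $f$ is a sum of $n$ squares as soon as one of its Gram forms embeds
in $I_n$.

The Gram forms of $f$ make up an affine space of dimension $6$. If $G$ is one
of them, the others are $G+A_\xi$ with $\xi\in E$, where
\[
  A_\xi(u)\ =\ \tr(\xi\adj u).
\]
Up to a square factor, this construction is compatible with changes of
coordinates. For $\xi=\diag(a,b,c)$ it reads
\[
  A_\xi(u)\ =\ a(u_{22}u_{33}-u_{23}^2)+b(u_{11}u_{33}-u_{13}^2)
              +c(u_{11}u_{22}-u_{12}^2),
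\]
from which we obtain the following facts. If $abc\ne0$, then
\begin{equation}\label{E:A3}
  A_\xi\ \cong\ H\perp-\qf{a,b,c,abc}
  \qquad\text{and}\qquad
  A_\xi^\vee(\ell m)\ =\ -\frac{\xi(\ell,\ell)\,\xi(m,m)}{\det\xi}.
\end{equation}
(For $\xi=I$ the dual form is $h\mapsto(\tr h)^2-2\tr(h^2)$.) If $\xi$ has
rank $2$, then $\xi=PP'$ over $\ol k$, and $A_\xi\cong H\perp\qf{-a,-b}$ has
radical spanned by $P^2$ and $P'^2$. Its determinant class
\[
  D(\xi)\ :=\ -ab
\]
is trivial exactly when the points $P,P'\in\P^2$ are rational. Finally,
$A_{P^2}\cong H\perp\qf{-1}$ has $P^2$ in its radical.

\begin{lemma}\label{L:Gv}
For each nonsingular $v\in E$ there is a unique Gram form $G_v$ of $f$ with
$v\in\rad G_v$. It depends linearly on $f$, and it is defined over any ring
which contains the coefficients of $f$ and $v$ and in which $2\det v$ is
invertible.
\end{lemma}

\begin{proof}
We need the map $\xi\mapsto A_\xi(v,\cdot)$ from $E$ to $R_2$ to be
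bijective. It suffices to check this over an algebraically closed field of
characteristic $\ne2$, where we may take $v=I$. The map is then
$\xi\mapsto\frac12((\tr\xi)I-\xi)$, with eigenvalues $1$ and $-\frac12$.
\end{proof}

\begin{lemma}\label{L:dim}
\begin{enumerate}
\item[\rm(a)] Let $a_1,\dots,a_r\in k^*$. The map
$(p_i)\mapsto\sum a_ip_i^2$ from $R_2^r$ to $R_4$ is a submersion wherever
the conics $p_i$ have no common zero in $\P^2(\ol k)$.
\item[\rm(b)] Suppose that $Q=\{f=0\}$ is smooth. Then no Gram form of $f$
has a matrix of rank $1$ in its radical. There are finitely many Gram forms
of rank at most $3$, and those of rank $4$ form a set of dimension at most
$3$. The Gram forms with a matrix of rank $2$ in the radical form a set of
dimension at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three general linear combinations of the $p_i$ form a regular sequence. The
ideal they generate has socle degree $3$, so it contains $R_4$. This
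proves~(a).

For (b) we work over $\ol k$. If $P^2\in\rad G$, then all conics in $W_G$
vanish at $P$, and $Q$ is singular there. So $W_G$ has no basepoint, and $G$
has rank $r\ge3$. By (a), the linearly independent $r$-tuples with
$\sum p_i^2=f$ form a set of dimension at most $6r-15$. The orthogonal group
$O_r$ acts freely on it, and the orbits are the Gram forms of rank $r$. This
gives the bounds for $r=3,4$.

Suppose that $v=PP'$ has rank $2$ and lies in $\rad G$. Then $f(sP+tP')$ is
even in $s$. So the involution of the line through $P$ and $P'$ which fixes
these points preserves its intersection with $Q$. This leaves finitely many
$v\in\P(E)$ for each line that meets $Q$ in at least three points. Only
finitely many lines meet $Q$ in fewer points. Hence the possible $v$ form a
set of dimension at most $2$. For each of them the kernel of
$\xi\mapsto A_\xi(v,\cdot)$ has dimension $2$, as one sees for
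$v=\diag(1,1,0)$.
\end{proof}

We shall need to know that most Gram forms of rank $4$ have many isotropic
line pairs. Let $v$ be nonsingular, and suppose that $G=G_v$ has rank $4$.
Let $X_v\subset\P(R_1)\times\P(R_1)$ be the set of pairs $(\ell,m)$ such that
\begin{enumerate}
\item[(i)] $h=\ell m$ lies in $W_G$, we have $G^\vee(h)=0$, and the functions
$\det$ and $G^\vee$ on $W_G$ have independent differentials at $h$;
\item[(ii)] $v(\ell,\ell)\,v(m,m)\ne0$, and $G$ is nondegenerate on the plane
spanned by $(v\ell)^2$ and $(vm)^2$.
\end{enumerate}
If it is not empty, $X_v$ is a smooth curve with the free involution
$(\ell,m)\mapsto(m,\ell)$. We call a nonsingular $v$ \emph{ordinary} if $G_v$
has rank $4$ and $X_v$ is non-empty and geometrically irreducible. This
definition also makes sense in odd characteristic.

\begin{lemma}\label{L:ord}
Suppose that $Q$ is smooth. The nonsingular $v\in\P(E)$ which are not
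ordinary and for which $G_v$ has rank at most $4$ form a set of dimension at
most $3$.
\end{lemma}

\begin{proof}
We work over $\ol k$. By Lemma~\ref{L:dim}, Gram forms of rank $3$ contribute
a set of dimension at most $2$. Let $G$ have rank $4$. Write $G=\det M$,
where $M$ is a $2\times2$ matrix whose entries are a basis of $W_G$. The
isotropic vectors of $G^\vee$ are the conics $\lambda^TM\mu$. For fixed
$\mu\in\P^1$ they form a pencil $\Lambda_\mu$, which has no fixed component
since $f$ is irreducible. Its base scheme $\Gamma_\mu$ is the fibre over
$\mu$ of the map
\[
  \varphi\colon Q\to\P^1,\qquad P\mapsto\ker M(P).
\]
So $\varphi$ has degree $4$, and a general $\Gamma_\mu$ consists of four
points, no three of them collinear. Then $\Lambda_\mu$ meets the cubic
$\det=0$ in three distinct points, hence transversally. The six corresponding
pairs $(\ell,m)$ match the two-element subsets of $\Gamma_\mu$. No
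$\Lambda_\mu$ lies in the cubic, for by Bertini's theorem its members would
have a common singular point, which would be singular on $Q$. Therefore the
curve $X$ of pairs satisfying (i) is irreducible whenever the monodromy group
of $\varphi$ is $A_4$ or $S_4$.

Any other transitive subgroup of $S_4$ is imprimitive. In that case $\varphi$
factors through one of the finitely many quotients of $Q$ by an involution.
These have genus at most $2$, so $\varphi^*\calO(1)$ lies in a set of line
bundles of dimension at most $2$. This bundle determines $G$. Indeed, it is
not canonical, as $\Gamma_\mu$ is not collinear, so the $\Gamma_\mu$ form its
complete linear series. They determine the pencils $\Lambda_\mu$, hence the
quadric $G^\vee=0$, hence $G$ up to a scalar, which is fixed by $f$. Since
$\P(\rad G)$ is a line, these $G$ contribute a set of dimension at most $3$.

Now suppose that $X$ is irreducible and that $\rad G$ contains a nonsingular
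matrix. By Lemma~\ref{L:dim} it is enough to show that all but finitely many
$v\in\P(\rad G)$ are ordinary. This follows once (ii) holds at one point of
the irreducible surface $\P(\rad G)\times X$ with $v$ nonsingular.

On this surface $v(\ell,m)=0$. If $v$ is nonsingular, then $v(\ell,\ell)$ and
$v(m,m)$ cannot both vanish. By symmetry and irreducibility, both are
non-zero at a general point. Fix a general $(\ell,m)\in X$, lying over $\mu$.
The line $\P(\rad G)$ has at most three singular members, each of rank $2$,
so neither $\ell$ nor $m$ is in the kernel of a member. Hence $P=v\ell$ runs
through the line $m=0$ as $v$ runs through $\P(\rad G)$. Moreover, the
three-dimensional space $\{u\in E:um=0\}$ injects into $E/\rad G$. Its image
is the hyperplane $h=0$, which is $\eps^\perp$ for an isotropic vector
$\eps$. So $P^2$ traces out a smooth conic in $\P(\eps^\perp)$.

Let $O$ be the point $\ell=m=0$. Then $O^2$ lies on this conic. It differs
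from $\eps$, because $\eps$ annihilates $\Lambda_\mu$ while
$O\notin\Gamma_\mu$. For general $v$, the plane spanned by $O^2$ and $P^2$
therefore misses $\eps$, and so is nondegenerate. Since $v$ is a linear
combination of $(v\ell)^2$, $(vm)^2$, and $O^2$ with non-zero coefficients,
this plane is the image of the plane in~(ii).
\end{proof}

%-------------------------------------------------------------------%
\section{Rational Gram forms of rank five}\label{S:five}

In this section and the next, $k$ and $f$ are as in Theorem~\ref{T:six}. Call
a nonsingular $v$ \emph{admissible} if $G_v$ has rank $5$, and then set
\[
  q_v\ :=\ G_v\perp\qf{d(G_v)}.
\]
This six-dimensional form has trivial determinant class and does not change
when $v$ is scaled.

\begin{lemma}\label{L:local}
Over every completion $k_\pp$ there is an admissible $v$ with
$q_v\cong I_6$. If $\pp$ is finite, the ternary form $v$ may be chosen
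isotropic. If $\pp$ is odd, $-1\notin k_\pp^{*2}$, and $f$ takes a unit
value, then $v$ may also be chosen anisotropic.
\end{lemma}

\begin{proof}
Let $\pp$ be real. As $Q$ is smooth, $f$ is positive definite. Subtracting a
small multiple of the sum of the squares of the quadratic monomials and
applying Hilbert's theorem, we find a positive definite Gram form. So the
convex set of positive semidefinite Gram forms has dimension $6$, and its
boundary has dimension $5$. By Lemma~\ref{L:dim}(b), some boundary point is
$G_v$ for an admissible $v$.

For the other places, choose coordinates with $c=f(0,0,1)\ne0$, and let
$a,b\in k_\pp^*$. The Gram form of $z^4$ whose radical contains
$\diag(a,b,1)$ is
\[
  \Bigl(u_{33}-\frac{u_{11}}a\Bigr)\Bigl(u_{33}-\frac{u_{22}}b\Bigr)
  +\frac{u_{13}^2}a+\frac{u_{23}^2}b-\frac{u_{12}^2}{ab}
  \ \cong\ H\perp\qf{a,b,-ab}.
\]
Now $f(\tau x,\tau y,z)$ tends to $cz^4$ as $\tau\to0$. So for small
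$\tau\ne0$ the matrix $v=\diag(a\tau^2,b\tau^2,1)$ is admissible, and
\[
  q_v\ \cong\ H\perp c\,\qf{1,a,b,-ab}.
\]
This settles the complex places. At a finite place take $a=-1$ and $b=-c$,
and use~\eqref{E:I6}. For the last assertion let $c$ be a unit, $a=1$, and
$b$ a uniformizer.
\end{proof}

Note that at the finite places we used only that $f\ne0$.

Globally we cannot expect $q_v\cong I_6$. The next result says that $v$ can
be chosen so that the discrepancy has a special form.

\begin{proposition}\label{P:v}
There is an admissible $v$ over $k$ with the following property. The set
$\Sigma$ of places where $q_v\not\cong I_6$ consists of odd finite places,
and for each $\pp\in\Sigma$ there is a matrix $\xi$ of rank $2$ over $k_\pp$
such that $A_\xi(v)=0$, the class $D(\xi)$ is that of a non-square unit, and
\[
  \det(G_v+tA_\xi)\ =\ F_2t^2+F_3t^3+F_4t^4
  \qquad\text{with}\quad F_2,F_4\in k_\pp^{*2}.
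\]
\end{proposition}

\begin{proof}
At each real place choose $v$ as in Lemma~\ref{L:local}. Since $-1$ is not a
square in $k$, there is a place $\pp_0$ to which the last assertion of that
lemma applies. Let $v_0$ be a ternary form over $k$ which is anisotropic
exactly at the real places where the chosen $v$ is definite, and also at
$\pp_0$ if the number of these is odd. Over a local field, two ternary forms
are similar if both are isotropic or both are anisotropic. Put
$v_g=gv_0g^T$. Then at every place there is a non-empty open set of
$g\in\mathrm{PGL}_3(k_\pp)$ for which $v_g$ is admissible and
$q_{v_g}\cong I_6$.

Regard $\mathrm{PGL}_3$ as an open subset of $\P^8$. Let $T\subsetneq\P^8$ be
the closure of the set of invertible $g$ for which $v_g$ is not admissible.
The class $\beta=\hs(q_{v_g})\in\Br(k(\P^8))$ is unramified on
$\mathrm{PGL}_3\setminus T$. It is pulled back from a $2$-torsion class on
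$k(\P(E))$, and the divisor $\det g=0$ dominates the divisor $\det v=0$ with
ramification index $2$. So $\beta$ has no residue along $\det g=0$. By
purity, $\beta\in\Br(\P^8\setminus T)$.

Let $Z$ be the closure of the set of $g\in T$ for which $v_g$ is singular or
not ordinary. By Lemma~\ref{L:ord}, it has codimension at least $2$ in
$\P^8$. We also write $T$ and $Z$ for their closures over the ring of
integers of $k$. Being ordinary is a constructible condition. So there is a
finite set $S$ of places, containing the archimedean and the dyadic ones,
such that $\beta$ extends to $\P^8\setminus T$ over the $S$-integers, and
such that for $\pp\notin S$:
\begin{itemize}
\item $f$ and $v_0$ are integral and have smooth reduction;
\item $v_g$ is ordinary for all $g\in(T\setminus Z)(\F_\pp)$, and $Z$ does
not contain $\P^8(\F_\pp)$;
\item for every ordinary $v$ over $\F_\pp$, the curve $X_v$ has a point
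$(\ell,m)$ whose two lines are exchanged by Frobenius.
\end{itemize}
The last condition follows from the Lang--Weil estimate, applied to the twist
of $X_v$ by its involution. These twists are geometrically irreducible curves
in a bounded family.

There is a point $g\in\P^8(k)$ which lies in our open sets at all $\pp\in S$
and does not reduce into $Z$ at any $\pp\notin S$. To find it, first choose
$g_0\notin Z$ satisfying the conditions at $S$. It reduces into $Z$ at
finitely many $\pp\notin S$. Choose $g_1\ne g_0$ which does not reduce into
$Z$ at those places, and such that the line through $g_0$ and $g_1$ misses
$Z$. The reduction of this line misses $Z$ at almost all places. At each
remaining $\pp\notin S$, one of $g_0,g_1$ does not reduce into $Z$. Weak
approximation on the line now gives $g$. We take $v=v_g$.

Let $\pp\in\Sigma$, with uniformizer $\pi$. Then $\pp\notin S$. Since
$\Br(\calO_\pp)=0$, the point $g$ reduces into $T$, so the reduction of $v$
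is ordinary. Over $\calO_\pp$ we have $G_v=G_4\perp\qf a$ on $E/\calO_\pp v$,
where $G_4$ is unimodular and $\pi\mid a$. Thus
$q_v\cong G_4\perp\qf{a,a\,d(G_4)}$. If $-d(G_4)$ were a square, then $q_v$
would be isometric to a unimodular form, and so to $I_6$. Hence $-d(G_4)$ is
a non-square unit.

Over $\F_\pp$, choose a pair of conjugate lines $(\ell,m)$ in $X_v$, scaled
so that $\ell m$ is rational. By (i) and Hensel's lemma, $\ell m$ lifts to a
conic $h$ in the dual lattice of $G_4$ with
\[
  \det h=0\qquad\text{and}\qquad G_v^\vee(h)=-\pi^2a\,d(G_4).
\]
Set $\xi=vhv$. It has rank $2$ and reduces to $(v\ell)(vm)$, so $D(\xi)$ is a
non-square unit. Since $h$ annihilates $v$, the formula in the proof of
Lemma~\ref{L:Gv} gives $A_\xi(v,\cdot)=-\frac12(\det v)h$, and in particular
$A_\xi(v)=0$. Expanding the determinant along the row and column of $v$, we
find that $t^2$ divides it and that $F_2\equiv-d(G_v)\,G_v^\vee(h)\equiv1$
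modulo squares.

Let $\Pi$ be the restriction of $G_v$ to $\rad A_\xi$. By (ii) it is
unimodular. The conic $h$ vanishes on $\rad A_\xi$, so modulo $\pi$ the plane
$\Pi$ is orthogonal to an isotropic vector of $G_4$. Hence
$G_4\cong\Pi\perp H$, and $d(\Pi)=-d(G_4)$ is a non-square unit. Therefore
$F_4\equiv D(\xi)\,d(\Pi)$ is a square.
\end{proof}

%-------------------------------------------------------------------%
\section{Six squares for smooth quartics}\label{S:six}

We first raise the rank of $G_v$.

\begin{lemma}\label{L:flip}
Let $v$ and $\Sigma$ be as in Proposition~\ref{P:v}. There are Gram forms
$G\cong q_v$ of $f$ over $k$ which are arbitrarily close to $G_v$ at all
places of $\Sigma$.
\end{lemma}

\begin{proof}
The space $q=q_v$ is anisotropic, as $k$ is real. Write its bilinear form
with a dot, and let $e$ span its last summand. The projection $p\colon E\to q$
has kernel $kv$ and image $e^\perp$. We view $p$ as a vector of conics, with
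$p\cdot p=f$. The map $\eps\mapsto\eps\cdot p$ sends $q$ onto $W_{G_v}$, with
kernel $ke$. So for each non-zero linear form $\ell$, the space
$N_\ell=\{\eps:\ell\text{ divides }\eps\cdot p\}$ has dimension $3$ and
contains $e$.

Let $L/k$ be a quadratic extension, and let $0\ne\eps\in q\otimes L$ be
isotropic with $\eps\cdot p=\ell m$, where $\ell,m$ are linear forms over
$L$. Then $\eps\cdot\ol\eps\ne0$, and
\[
  p'\ =\ p+\frac{(\ol\ell m-\ell m)\,\ol\eps
                +(\ell\ol m-\ol\ell\ol m)\,\eps}{\eps\cdot\ol\eps}
\]
is defined over $k$. It differs from $p$ only in the hyperbolic plane spanned
by $\eps$ and $\ol\eps$, where the coordinates $\ell m$ and $\ol\ell\ol m$
have become $\ol\ell m$ and $\ell\ol m$. So $p'\cdot p'=f$. As $v(\ell,m)=0$,
\begin{equation}\label{E:trace}
  e\cdot p'(v)\ =\
  \tr_{L/k}\bigl(v(\ell,\ol m)\;e\cdot\eps\bigr)\big/(\eps\cdot\ol\eps).
\end{equation}

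Fix a non-zero linear form $\ell_0$ over $k$, and a plane in $N_{\ell_0}$
which does not contain $e$ and is not orthogonal to $e$. Its isotropic
vectors $\eps_0,\ol\eps_0$ are defined over a quadratic extension $L$. We
have $e\cdot\eps_0\ne0$ and $\eps_0\cdot p=\ell_0m$, where $m$ and $\ol m$
are linearly independent.

The isotropic vectors of $N_m$ form a plane conic over $L$. Since
$e\cdot\eps_0\ne0$, it is smooth at $\eps_0$, and its tangent there does not
pass through $e$. So we can parametrize it near $\eps_0$ by rational
functions $\eps(\tau)$ with
\[
  \eps(0)=\eps_0,\qquad
  \eps(\tau)\cdot p=(\ell_0+\tau\ell_1+\cdots)\,m,
\]
where $\ell_0,\ell_1$ span the orthogonal complement of $m$ with respect to
$v$. As $v(\ell_0,\ol m)=0$ and $\ol m$ is not proportional to $m$, we have
$v(\ell_1,\ol m)\ne0$. After scaling $\tau$ by an element of $L^*$, the trace
of $v(\ell_1,\ol m)\,e\cdot\eps_0$ is non-zero.

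Letting $\tau$ vary in $k$, we obtain a rational family $p'(\tau)$ with
$p'(0)=p$. By~\eqref{E:trace}, its determinant has a simple zero at $\tau=0$.
Take $G=q\circ p'(\tau)$ with $\tau\ne0$ small at the places of $\Sigma$.
\end{proof}

Next we change the Hasse invariant. Let $G$ be a form on $E$ with
$\det G=r_0^2\ne0$, and let $\xi$ have rank at most $2$. Write
\[
  F(t)\ =\ \det(G+tA_\xi)\ =\ F_0+F_1t+\dots+F_4t^4,
  \qquad
  \Theta\ =\ (F_1^2-4F_0F_2)^2-64F_0^3F_4 .
\]
Let $r(t)=r_0+r_1t+r_2t^2$ be the square root of $F$ modulo $t^3$. Then
$r_1=F_1/2r_0$ and $r_2=(4F_0F_2-F_1^2)/8r_0^3$, and
$\kappa:=r_2^2-F_4$ equals $\Theta/64r_0^6$. If $\Theta\ne0$, we have
\begin{equation}\label{E:Fermat}
  r(t)^2-F(t)\ =\ \kappa\,t^3(t-t_1),
  \qquad\text{where}\quad t_1=(F_3-2r_1r_2)/\kappa .
\end{equation}
Hence $G'=G+t_1A_\xi$ has determinant $r(t_1)^2$.

\begin{lemma}\label{L:Fermat}
Suppose that $\xi$ has rank $2$ and that $F_4$, $\Theta$, and $r(t_1)$ are
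non-zero. Then
\[
  \hs(G')\ =\ \hs(G)+(D(\xi),\Theta).
\]
Moreover, $G'$ is positive definite at every real place where $G$ is.
\end{lemma}

\begin{proof}
Since $F_4\ne0$, the form $G$ is nondegenerate on $\Pi=\rad A_\xi$, and
$F_4\equiv D(\xi)\,d(\Pi)$ modulo squares. On the orthogonal complement
$\Pi^\perp$ write $A_\xi(u)=G(u,Mu)$, with $M$ self-adjoint and invertible.
By the Cayley--Hamilton theorem $F(-M^{-1})=0$, and so~\eqref{E:Fermat} gives
\[
  \kappa\,(1+t_1M)\ =\ (r_0M^2-r_1M+r_2)^2 .
\]
Thus $G\cong\Pi\perp\Pi^\perp$ and $G'\cong\Pi\perp\kappa\,\Pi^\perp$. Scaling
the four-dimensional form $\Pi^\perp$ by $\kappa$ adds
$(d(\Pi^\perp),\kappa)=(D(\xi)F_4,\kappa)$ to the Hasse invariant. We have
$(F_4,\kappa)=0$ because $\kappa+F_4$ is a square, and the formula follows.

If $G$ is positive definite, then $M$ has real eigenvalues of both signs,
since $A_\xi$ is indefinite. So $1+t_1M$ has a positive eigenvalue, which
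forces $\kappa>0$.
\end{proof}

To prescribe the symbol $(D(\xi),\Theta)$, we use the following theorem. Let
$V\subset\P^7_k$ be a geometrically integral complete intersection of two
quadrics which is not a cone. Then a smooth proper model of $V$ satisfies the
Hasse principle (Molyakov~\cite{Mol}), and if it has a rational point, it
satisfies weak approximation (Colliot-Th\'el\`ene, Sansuc, and
Swinnerton-Dyer~\cite[Thm.~3.11]{CSS}). The reduction to $V$ in the next
proof is the descent familiar from conic bundles with four degenerate
fibres~\cite{CT}.

\begin{lemma}\label{L:symbol}
Let $D,\Theta\in k[s]$ have degrees $1$ and $4$. Suppose that the leading
coefficient of $\Theta$ and its value at the root of $D$ are non-zero
squares. Let $\Sigma$ be a non-empty set of odd finite places, of even
cardinality. Suppose that for each $\pp\in\Sigma$ the polynomial $\Theta$ has
four distinct roots $\theta_i\in k_\pp$, that each $D(\theta_i)$ is in the
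square class of a non-square unit, and that
\begin{equation}\label{E:cluster}
  |\theta_1-\theta_2|,\ |\theta_3-\theta_4|\ <\ |\theta_1-\theta_3| .
\end{equation}
Then for infinitely many $s\in k$ the symbol $(D(s),\Theta(s))$ is
non-trivial exactly at the places of $\Sigma$.
\end{lemma}

\begin{proof}
Let $B=k[\theta]=k[s]/(\Theta)$ and $\delta=D(\theta)$. By hypothesis,
$N_{B/k}(\delta)$ is a square. If $D_1$ is the leading coefficient of $D$,
then $D(s)=\delta+D_1(s-\theta)$. The relation $(a,1-a)=0$ gives
$(D(s)\delta,-D_1\delta(s-\theta))=0$, that is,
\[
  (D(s),s-\theta)+(\delta,s-\theta)\ =\ (D(s),-D_1\delta)+(\delta,D_1).
\]
The right side has trivial corestriction to $k$. Hence
\begin{equation}\label{E:cores}
  (D(s),\Theta(s))\ =\ \cores_{B/k}(\delta,s-\theta).
\end{equation}

Choose a field factor $B_1$ of $B$, and one place of $B_1$ above each
$\pp\in\Sigma$. These places are even in number, and $\delta$ is a non-square
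at each of them. So by \cite[71:19]{OM} there is $c\in B^*$, equal to $1$ in
the other factors, such that $(\delta,c)$ is non-trivial exactly at these
places. Then $\cores(\delta,c)$ is non-trivial exactly at $\Sigma$.

Let $V\subset\P(B\oplus B)=\P^7$ be defined by the condition
\[
  c\,(\zeta^2-\delta\eta^2)\ =\ \lambda-\mu\theta
  \qquad\text{for some scalars }\lambda,\mu .
\]
Over $\ol k$ it has equations $\sum a_iz_iz_i'=\sum a_i\theta_iz_iz_i'=0$,
with $a_i=1/\Theta'(\theta_i)$. Its only singularities are the eight
coordinate points, so it is a geometrically integral complete intersection.
It is not a cone, as the first quadric is smooth.

At a place outside $\Sigma$, the element $c$ is a norm from
$B[\sqrt\delta]$, so $V$ has a smooth point with $(\lambda,\mu)=(1,0)$. Let
$\pp\in\Sigma$. Condition~\eqref{E:cluster} is symmetric enough that we may
assume the chosen place corresponds to $\theta_1$. The local norms are the
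elements of even order. So it suffices to find $s\in k_\pp$ such that the
parity of $\ord(s-\theta_1)$ differs from that of $\ord(s-\theta_i)$ for
$i=2,3,4$, and then to take $\lambda=\mu s$ with $\mu$ of suitable order. Put
$a=\ord(\theta_1-\theta_3)$ and $b=\ord(\theta_1-\theta_2)>a$. Choosing $s$
near $\theta_1$ or near $\theta_2$, we can make the four orders equal to
\[
  (b+1,\,b,\,a,\,a)\qquad\text{or}\qquad(b,\,b+1,\,a,\,a).
\]
The first choice works if $a\equiv b\pmod2$, and the second works otherwise.

By the theorem quoted above, $V(k)$ is Zariski dense in $V$. So
$s=\lambda/\mu$ takes infinitely many values on $V(k)$. For those with
$D(s)\Theta(s)\ne0$, the class~\eqref{E:cores} equals
$\cores(\delta,c)+(N_{B/k}(\delta),\mu)=\cores(\delta,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:six}]
Take $v$ and $\Sigma$ from Proposition~\ref{P:v}. By Hilbert reciprocity,
$\Sigma$ has even cardinality. If it is empty, then $G_v$ embeds in $I_6$ and
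we are done, so assume that it is not.

The matrices $\xi$ of rank $2$ with $A_\xi(v)=0$ form, via their kernels, an
open subset of a vector bundle over $\P(R_1)$. By weak approximation, a
single such $\xi_0$ over $k$ has the properties in Proposition~\ref{P:v} at
all $\pp\in\Sigma$. Choose $P\in k^3$ in the image of $\xi_0$ with
$A_{P^2}(v)\ne0$. This is possible because $\adj v$ is nonsingular. Set
\[
  \xi(s)\ =\ \xi_0+sP^2 .
\]
All these matrices are supported on the image of $\xi_0$. Let $D(s)$ be minus
their $2\times2$ determinant, so that $D(s)$ represents $D(\xi(s))$. It has
degree exactly $1$, since the binary form $\xi_0$ is anisotropic.

Let $G\cong q_v$ be close to $G_v$ at $\Sigma$, as in Lemma~\ref{L:flip}, and
write $\det G=r_0^2$. Form $F_j(s)$ and $\Theta(s)$ from $G$ and $\xi(s)$.
Fix $\pp\in\Sigma$. As $G\to G_v$, we have $r_0\to0$, the linear polynomial
$F_1(s)$ tends to a non-zero multiple of $s$, and $F_2(0)$ and $F_4(0)$ tend
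to non-zero squares. So $\Theta$ has degree $4$, and near $s=0$ the equation
$\Theta(s)=0$ splits into the four analytic equations
\[
  F_1(s)\ =\ \pm\,2r_0\sqrt{F_2(s)\pm2r_0\sqrt{F_4(s)}} .
\]
By the implicit function theorem, each has a solution in $k_\pp$ which tends
to $0$. The four solutions are distinct because $r_0\ne0$, and at each of
them $D$ has the square class of $D(0)$. In the affine coordinate
$F_1(s)/2r_0$, two of them tend to one square root of $\lim F_2(0)$, and two
tend to the other. This gives~\eqref{E:cluster}.

If $\xi$ has rank $1$, then $F_4=0$ and $\Theta$ is a square. This applies at
the root of $D$, which is not a root of $\Theta$. It also applies to the
leading coefficient of $\Theta(s)$, which is the value of $\Theta$ at
$\xi=P^2$. So the hypotheses of Lemma~\ref{L:symbol} hold once $G$ is close
enough to $G_v$. Finally, at $s=1$ we have $t_1\sim8r_0^2/F_1$ and
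$r(t_1)\sim-3r_0$ as $G\to G_v$. So we may also assume that $r(t_1)$ is a
non-zero rational function of $s$.

Fix such a $G$. Lemma~\ref{L:symbol} provides $s\in k$ at which $D$, $F_4$,
$\Theta$, and $r(t_1)$ are non-zero and $(D(s),\Theta(s))=\hs(q_v)$. By
Lemma~\ref{L:Fermat}, the Gram form $G'$ has square determinant and trivial
Hasse invariant, and it is positive definite at every real place. Hence
$G'\cong I_6$.
\end{proof}

%-------------------------------------------------------------------%
\section{Seven squares for singular quartics}\label{S:seven}

\begin{proof}[Proof of Theorem~\ref{T:seven}\/{\rm(a)}]
Let $f$ be a sum of squares over $k$. Suppose first that $f$ is positive
definite at every real place. If $f$ has a repeated factor over $\ol k$, then
$f=\lambda h^2$ with $\lambda\in k$ and $h\in R_2$, since otherwise it would
vanish on a rational line. In this case four squares suffice. If $f$ is
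reduced, the surface $w^2=f$ has finitely many singular points. By Bertini's
theorem its section $w=h$ is smooth for general $h\in R_2$, and this section
is the curve $f-h^2=0$. Taking $h$ small at the real places and applying
Theorem~\ref{T:six} to $f-h^2$ gives seven squares.

Now suppose that $f$ has a real zero $P$ at some real place. Let $G$ be a
totally positive semidefinite Gram form of $f$ over $k$. Its radical contains
$P^2$. If $G$ has rank at most $4$, it embeds in $I_7$. So assume that $G$
has rank $5$. Then $P$ is rational. Consider the forms $G(t)=G+tA_{P^2}$ on
$E/kP^2$. Since $A_{P^2}\cong H\perp\qf{-1}$, their determinant $\chi(t)$ is
a cubic with two positive roots and one negative root at each real place. If
$\chi$ has a double root $t_0$, then $t_0\in k$, and $G(t_0)$ is totally
positive semidefinite of rank $3$. So we may assume that $\chi$ is separable.

Let $\chi(t)\ne0$. At a finite place, $G(t)$ embeds in $I_7$ whenever
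$-\chi(t)$ is not a square, because binary forms of determinant $\chi(t)$
then exist with either Hasse invariant. Let $S$ be the set of finite places
which are dyadic, or where $G$ or $P$ is not integral, or where the leading
coefficient or the discriminant of $\chi$ is not a unit. As $\chi$ has odd
degree, we can choose $t\in k$ which is small at the real places and for
which $-\chi(t)$ is a non-square at each place of $S$.

It remains to consider a finite place outside $S$ at which $\chi(t)$ has even
order. If $t$ is integral, the reduction of $G(t)$ has corank at most $1$. If
not, then $t$ has even order, and $G(t)\cong t\,G_3\perp G_2$ with $G_3$ and
$G_2$ unimodular. In both cases $G(t)$ is isometric to a unimodular form, and
so embeds in $I_7$. By the Hasse principle, $G(t)$ embeds in $I_7$ over $k$.
\end{proof}

We turn to the example, which is in the spirit of Iskovskikh's counterexample
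to the Hasse principle~\cite{Is}. Write $f_0=h_1h_2$, where
\[
  h_1=z^2+128x^2+256y^2,\qquad h_2=h_1-n,\qquad n=x^2+y^2 .
\]
Regarding $h_1$ and $h_2$ as linear forms on $E$, we can write each Gram form
of $f_0$ uniquely as $h_1h_2+A_\xi$. The obstruction will be the Hasse
invariant of the ternary form $\xi$. In the next two lemmas, $K$ is a
non-archimedean local field of characteristic zero.

\begin{lemma}\label{L:norm}
If $P\in K^3$ and $-f_0(P)$ is a non-zero sum of two squares in $K$, then
$h_1(P)$ is a sum of two squares in $K$.
\end{lemma}

\begin{proof}
We may assume that $-1$ is not a square and that $P=(x,y,z)$ is primitive.
Suppose that the residue characteristic is odd, so that the non-zero sums of
two squares are the elements of even order. If $h_1$ and $h_2$ were both
non-units at $P$, then so would be $n$, hence $x$ and $y$, and hence $z$. So
one of them is a unit, and both have even order.

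Suppose that the residue characteristic is $2$. Then $1+u$ is a square
whenever $|u|<|4|$. In particular $|n|\ge|4|\max(|x|,|y|)^2$. If
$|h_1|<|4n|$, then $-h_2=n(1-h_1/n)$ is a sum of two squares, and so is
$h_1=(-f_0)/(-h_2)$. If $|h_1|\ge|4n|$, then
\[
  |h_1-z^2|\ \le\ |128|\max(|x|,|y|)^2\ \le\ |8h_1|,
\]
and $h_1$ is a square.
\end{proof}

\begin{lemma}\label{L:hs}
Let $\xi$ be nonsingular over $K$, and suppose that
$G=h_1h_2+A_\xi\cong I_6$. Then $\hs(\xi)=0$.
\end{lemma}

\begin{proof}
By~\eqref{E:I6}, there is a basis of $R_2$ in which
$G=p_1p_2+p_3p_4-g_1^2-g_2^2$. This basis embeds $\P^2$ in $\P^5$, and the
curve $f_0=0$ is the preimage of the quadric $G=0$. The group $SO(G)$ acts
transitively on the quadric and on its complement, and its $K$-points are
Zariski dense. The linear space $p_1=p_3=0$ meets the quadric in codimension
$2$. By Kleiman's transversality theorem~\cite{Kl}, we may therefore assume
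that $\Gamma=\{p_1=p_3=0\}\subset\P^2$ is reduced, finite, and disjoint from
$f_0=0$. It consists of four points, no three of them collinear.

Let $B$ be the \'etale algebra of $\Gamma$, and let $P\in B^3$ be the
tautological point, with conjugates $P_1,\dots,P_4$. Set $\alpha=h_1(P)$ and
$\nu=N_{B/K}(\alpha)$. Since $-f_0(P)=g_1(P)^2+g_2(P)^2$, Lemma~\ref{L:norm}
applies in each field factor of $B$, and it gives $(-1,\nu)=0$. So it is
enough to prove the identity
\begin{equation}\label{E:hs}
  \hs(\xi)\ =\ (-1,\nu).
\end{equation}

Adjoin a formal square root $i$ of $-1$, and let $N$ be the associated norm.
Put $\gamma=(g_1+ig_2)(P)/\alpha\in B[i]$. Let $U\subset E$ be the
annihilator of the pencil $\qf{p_1,p_3}$. Over $\ol K$ it has basis
$P_1^2,\dots,P_4^2$. On $U$ we have
\begin{equation}\label{E:U}
  A_\xi\ =\ -h_1h_2-g_1^2-g_2^2 ,
\end{equation}
and the linear forms $h_1$, $h_2$, $g_1+ig_2$ take the values $\alpha_j$,
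$-\alpha_jN(\gamma_j)$, $\alpha_j\gamma_j$ at $P_j^2$. Let
$\ell_{jl}=P_j\times P_l\in R_1$. Evaluating~\eqref{E:U} at $P_j^2+P_l^2$
gives
\begin{equation}\label{E:sides}
  \xi(\ell_{jl},\ell_{jl})\ =\ \alpha_j\alpha_l\,N(\gamma_j-\gamma_l).
\end{equation}
A quadratic form on $R_1$ which vanishes at the six $\ell_{jl}$ vanishes on
all lines through each $P_j$, and so is zero. Hence~\eqref{E:sides} defines
$\xi$ as a polynomial function of an arbitrary $\gamma\in B[i]$, and
\eqref{E:U} continues to hold for the linear forms on $U$ with the values
listed above. As $\hs(\xi)$ is locally constant, we may take $\gamma$ general
in proving~\eqref{E:hs}. After an extension of odd degree, we may also assume
that the pencil contains a $K$-rational line pair
$h=\rho\,\ell_{12}\ell_{34}$, where $\rho\in\ol K^{\,*}$.

For general $\gamma$, the four linear forms in~\eqref{E:U} are independent on
$U$, so $A_\xi|_U\cong H\perp\qf{-1,-1}$. Its orthogonal complement has
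determinant class $1$, and is isometric to the restriction of $A_\xi^\vee$ to
the pencil. Put $d=\det\xi$. By~\eqref{E:A3} and~\eqref{E:sides},
\[
  A_\xi^\vee(h)\ =\ -\frac\nu d\,
  N\bigl(\rho(\gamma_1-\gamma_2)(\gamma_3-\gamma_4)\bigr)\ \ne\ 0 .
\]
The Galois group multiplies $\ell_{12}\ell_{34}$ and
$(\gamma_1-\gamma_2)(\gamma_3-\gamma_4)$ by the same sign, so the argument of
$N$ lies in $K[i]$. The complement is therefore $-\nu d\,\qf{1,1}$. Comparing
with~\eqref{E:A3}, we obtain
\[
  \xi\perp\qf d\ \cong\ \qf{1,1,\nu d,\nu d}.
\]
Taking Hasse invariants gives $\hs(\xi)+(-1,d)=(-1,\nu d)$, which
is~\eqref{E:hs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:seven}\/{\rm(b)}]
The form $f_0$ is a sum of six squares at the real places by Hilbert's
theorem, and at the other places by the proof of Lemma~\ref{L:local}. Suppose
that $f_0=p\cdot p$ for some $p\colon E\to I_6$ over $k$, and let
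$G=h_1h_2+A_\xi$ be the corresponding Gram form.

The common zeros of $h_1$ and $h_2$ are the four points
$(1:\pm\sqrt{-1}:\pm8\sqrt2)$. They are the singular points of $f_0=0$. As
$[k:\Q]$ is odd, they form a single Galois orbit over $k$.

We claim that $\xi$ is nonsingular. We have $\xi\ne0$, since the form
$h_1h_2$ on $E$ is indefinite. At a real place, $A_\xi$ is indefinite, but it
is positive semidefinite on each of the hyperplanes $h_1=0$ and $h_2=0$. So
both hyperplanes contain $\rad A_\xi$. If $\xi=PP'$ had rank $1$ or $2$, then
$\{P,P'\}$ would be a Galois-stable set of common zeros of $h_1$ and $h_2$,
which is impossible.

At each real place, $A_\xi$ has at most one negative eigenvalue.
By~\eqref{E:A3}, $\xi$ is negative definite there, and so $\hs(\xi)\ne0$.

We now show that $\hs(\xi)=0$ at each finite place $\pp$. The components of
$p$ have no common zero. Otherwise they would vanish at all four singular
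points and lie in the span of $h_1$ and $h_2$, which would force $\xi=0$. Let
$U_0\subset I_6$ be the image of $p$. It is nondegenerate, as $k$ is real.
Choose $p''\colon E\to U_0^\perp$ which is bijective on $\ker p$. By
Lemma~\ref{L:dim}(a), for small $\tau\in k_\pp^*$ there is a map
$p_\tau\colon E\to U_0$ over $k_\pp$, close to $p$, with
$p_\tau\cdot p_\tau=f_0-\tau^2p''\cdot p''$. Then $p_\tau+\tau p''$ is
bijective. So $G$ is a $\pp$-adic limit of Gram forms of $f_0$ that are
isometric to $I_6$, and Lemma~\ref{L:hs} gives $\hs(\xi)=0$ at $\pp$.

Thus $\hs(\xi)$ is non-trivial exactly at the real places of $k$. Their
number is odd, which contradicts Hilbert reciprocity. Since $f_0$ is visibly
a sum of squares, part~(a) shows that it has length $7$.

Finally, $f_0-x^2y^2=C(x^2,y^2,z^2)$, where $C$ is a quadratic form with
positive coefficients. The conic $C=0$ is nonsingular, misses the coordinate
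points, and meets each coordinate line in two distinct points. So
$f_0-x^2y^2$ is positive definite and smooth. Its length is at most $6$ by
Theorem~\ref{T:six}, and at least $6$ because $f_0$ has length $7$.
\end{proof}

%-------------------------------------------------------------------%
\end{document}
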